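\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\FF{\mathbb F}
\newcommand\DL{\mathsf{DL}}
\newcommand\hor{\mathfrak h}
\newcommand\bd{\partial}
\newcommand\Ga{\Gamma}
\newcommand\de{\delta}
\newcommand\supp{\operatorname{supp}}
\numberwithin{equation}{section}
\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
 {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\newtheoremstyle{mydef}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{}{ }
 {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}
\newtheorem{cor}[equation]{Corollary.}
\theoremstyle{mydef}
\newtheorem{dfn}[equation]{Definition.}
\newtheorem{exa}[equation]{Example.}
\newtheorem{imp}[equation]{}

\begin{document}
\title[Harmonic functions for lamplighter walks]
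{Positive harmonic functions for\\ all finite range lamplighter walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the positive harmonic functions of every irreducible, finitely
supported random walk on a lamplighter group $F\wr\Z$ with $F$ finite, and of the
corresponding walks on all Diestel-Leader graphs $\DL(q,r)$. Each limit
configuration of the lamps carries exactly one minimal harmonic function, which
depends continuously on it. The only other minimal function is the constant one,
in the centred case. This was previously known for semi-isotropic walks. Examples
show that the theorem does not extend to arbitrary transitive groups, and that the
full Martin compactification does depend on the generating set.
\end{abstract}
\maketitle

\section{Introduction}

At every site of $\Z$ there is a lamp whose state is an element of a finite group
$F\ne\{e\}$. A lamplighter repeatedly alters some lamps near him and jumps a bounded
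distance, according to a fixed probability law. The states of the lamps together
with his position perform a random walk on the wreath product $F\wr\Z$. If he
wanders off to $+\infty$ or $-\infty$, then every lamp is eventually left alone, and
he leaves behind a \emph{limit configuration}. We show that these configurations
account for the positive harmonic functions, whatever the law of the steps.

The \emph{bounded} harmonic functions on lamplighter groups are well understood, see
{\sc Kaimanovich and Vershik} \cite{KV}, {\sc Kaimanovich} \cite{Ka} and {\sc Lyons
and Peres} \cite{LP}. Non-constant \emph{positive} ones exist on every group of
exponential growth ({\sc Amir and Kozma} \cite{AK}, following {\sc Bougerol and
\'Elie} \cite{BE}), but complete descriptions on solvable groups of exponential
growth are rare. {\sc Woess} \cite{Wo} gave one for a one-parameter family of nearest
neighbour walks on the Diestel-Leader graph $\DL(q,r)$. This graph is a horocyclic
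product of two trees, and a Cayley graph of $\Z_q\wr\Z$ when $q=r$. He proved that each
positive harmonic function is a sum of two functions lifted from the trees, and
deduced the list of the minimal ones. {\sc Brofferio and Woess} found the full Martin
compactification of those walks \cite{BW1}. In \cite{BW2} they extended the results of
\cite{Wo} to \emph{semi-isotropic} walks, that is, walks invariant under all
automorphisms that do not interchange the trees. They also admit infinite range under
moment conditions, which we do not consider.

All of these results on $\DL(q,r)$ use that the walk projects to a Markov chain on each
tree. Most walks on $F\wr\Z$ do not. The basic example is the ``walk or switch'' model,
simple random walk for the standard generators of $\Z_2\wr\Z$. It is singled out in
\cite[\S6]{Wo} as being beyond the method, and as far as we know it has remained open.

Here we treat all irreducible, finitely supported walks on $F\wr\Z$, with no symmetry
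assumption, together with their analogues on $\DL(q,r)$. The minimal harmonic functions
no longer come from the trees. Nevertheless, they are always parametrized by the limit
configurations, with the constant function added in the centred case.

\medskip

The paper is organized as follows. Section \ref{geometry} introduces the graphs and
the walks, and ends with the main result, Theorem \ref{main}. Section \ref{basics}
collects general facts on harmonic functions. In Section \ref{principal} we deduce the
main result from a boundary Harnack inequality, Theorem \ref{compare}. That inequality
is proved in Section \ref{drift} for walks with drift, and in Section \ref{centred} for
centred walks. The centred case, which includes all symmetric walks, is the hard one.
Section \ref{final} disproves two natural strengthenings of the main result.

\section{Diestel-Leader graphs and lamplighter walks}\label{geometry}

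Let $q,r\ge2$. We describe $\DL=\DL(q,r)$ by lamps of two kinds, as in \cite[\S2]{BW2}.
A vertex is a pair $x=(\eta,k)$, where $k\in\Z$ and $\eta$ is a finitely supported
function on $\Z$ with
$$
\eta(j)\in\Z_q\ \text{ for } j\le k,\qquad \eta(j)\in\Z_r\ \text{ for } j>k .
$$
The edges join $(\eta,k)$ and $(\eta',k+1)$ when $\eta=\eta'$ off the site $k+1$. We call
$\hor(x)=k$ the \emph{position} of $x$, and we put $o=(0,0)$. The two halves
$x_1=(\eta|_{(-\infty,k]},k)$ and $x_2=(\eta|_{(k,\infty)},k)$ range over the homogeneous
trees $\T_q$ and $\T_r$ of degrees $q+1$ and $r+1$. Throughout, intervals are intervals
of integers.

Let $\bd^+$ be the set of all $\xi:\Z\to\Z_q$ that vanish near $-\infty$, and $\bd^-$ the set
of all $\xi:\Z\to\Z_r$ that vanish near $+\infty$. These are the boundaries $\bd^*\T_q$
and $\bd^*\T_r$ of \cite{Wo}. The compact open cylinders
$$
[\xi]_M=\{\zeta\in\bd^+:\zeta=\xi\text{ on }(-\infty,M]\}
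$$
generate the topology of $\bd^+$. A sequence $(\eta_n,k_n)$ \emph{converges} to
$\xi\in\bd^+$ if $k_n\to+\infty$ and, for each $M$, eventually $\eta_n=\xi$ on
$(-\infty,M]$. The definitions for $\bd^-$ are obtained by reflection.

Let $F$ be a finite group that acts transitively on each of the sets $\Z_q$ and $\Z_r$.
The group $\Ga=F\wr\Z$ consists of the pairs $(\phi,m)$ with $m\in\Z$ and
$\phi:\Z\to F$ finitely supported. Its multiplication and its action on $\DL$ are both
given by
$$
(\phi,m)(\eta,k)=\bigl(\phi\cdot\eta(\cdot-m),\,k+m\bigr).
$$
This is a transitive action by automorphisms. We write $t=(e,1)$, and
$\Lambda=\{(\phi,0)\}$ for the lamp subgroup.

\begin{dfn}
A \emph{lamplighter walk} is an irreducible Markov chain $(X_n)$ on $\DL$ whose transition
matrix $P$ has finite range and is invariant under a group $\Ga$ as above. It is
\emph{centred} if the random walk $\hor(X_n)$ on $\Z$ has increments of mean zero.
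\end{dfn}

\begin{exa}
(a) Let $q=r=|F|$ and let $F$ act on itself. Then $\DL$ is identified with $\Ga$, and we
obtain \emph{all} irreducible, finitely supported random walks on $F\wr\Z$.

(b) For arbitrary $q,r$, the choice $F=\Z_q\times\Z_r$ covers all irreducible
semi-isotropic walks of finite range, in particular the walks $P_\alpha$ of \cite{Wo}.
\end{exa}

A function $h$ is \emph{harmonic} if $Ph=h$. A positive harmonic function is
\emph{normalized} if $h(o)=1$. It is \emph{minimal} if, in addition, every positive
harmonic function below it is a multiple of it. The \emph{$h$-process} has transition
probabilities $P(x,y)h(y)/h(x)$, and $\Pr^h_x$ is its law when started at $x$. We say that
$h$ is \emph{carried by} a subset (or a point) of $\bd^+\sqcup\bd^-$ if the $h$-process
almost surely converges to a point of that set.

\begin{thm}\label{main}
Let $P$ be any lamplighter walk on $\DL(q,r)$.

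{\rm(a)} Every $\xi\in\bd^+\sqcup\bd^-$ carries exactly one normalized positive harmonic
function $K(\cdot,\xi)$, and this function is minimal.

{\rm(b)} If $P$ is not centred, there are no other minimal harmonic functions. If $P$ is
centred, there is exactly one more, the constant function $\mathbf 1$.

{\rm(c)} The map $\xi\mapsto K(\cdot,\xi)$ is a homeomorphism of $\bd^+\sqcup\bd^-$ onto its
image, with the topology of pointwise convergence.
\end{thm}

\begin{cor}\label{split}
Every positive harmonic function has a unique representation
$$
h(x)=\kappa+\int_{\bd^+}K(x,\xi)\,d\nu^+(\xi)+\int_{\bd^-}K(x,\xi)\,d\nu^-(\xi)
$$
with finite Borel measures $\nu^\pm$ and $\kappa\ge0$, where $\kappa=0$ unless $P$ is
centred. If $P$ projects to a transition matrix on each of the two trees, then the two
integrals depend only on $x_1$ and only on $x_2$, respectively.
\end{cor}

The last statement contains the decomposition theorem of \cite{Wo}.

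\section{Basic facts about harmonic functions}\label{basics}

By irreducibility and invariance, positive superharmonic functions satisfy Harnack's
inequality $h(x)\le C^{d(x,y)}h(y)$. We use two facts from Martin boundary theory, see
{\sc Dynkin} \cite{Dy}. First, each positive harmonic function is $h=\int h'\,d\nu^h(h')$
for a unique finite Borel measure $\nu^h$ on the set of minimal ones. Consequently
\begin{equation}\label{mixture}
h(x)\,{\Pr}^h_x=\int h'(x)\,{\Pr}^{h'}_x\,d\nu^h(h').
\end{equation}
Second, if $h$ is minimal, every shift-invariant event has $\Pr_x^h$-probability $0$ or
$1$, independently of $x$.

The next lemma uses a translation argument that goes back to {\sc Margulis} \cite{Ma}.

\begin{lem}\label{translate}
{\rm(a)} For $\de\in\Lambda$ and $n\ge0$ there is $C_{\de,n}$ such that
$h(x)\le C_{\de,n}h(\de x)$ whenever the $h$-process from $x$ almost surely visits
$\{|\hor|\le n\}$.

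{\rm(b)} If $h$ is minimal and $h/h(\de\,\cdot)$ is bounded for each $\de\in\Lambda$, then
$h$ depends only on the position.
\end{lem}

\begin{proof}
(a) The distance $d(y,\de y)$ is bounded on $\{|\hor|\le n\}$. If $T$ is the hitting time
of this set, then
$$
h(x)=\mathsf E_x[h(X_T);T<\infty]\le C_{\de,n}\mathsf E_x[h(\de X_T);T<\infty]
\le C_{\de,n}h(\de x).
$$
(b) The function $h(\de\,\cdot)$ is a multiple of a minimal one, so it is a multiple of
$h$. As $\de$ has finite order, it equals $h$. The orbits of $\Lambda$ are the level sets
of $\hor$.
\end{proof}

Put $\varphi(\theta)=\sum_yP(o,y)e^{\theta\hor(y)}$. This function is strictly convex and
$\varphi(0)=1$.

\begin{pro}\label{trichotomy}
If $h$ is minimal, then either $h$ is carried by a point of $\bd^+\sqcup\bd^-$, or $P$ is
centred and $h=\mathbf 1$. If $P$ is centred, then $\mathbf 1$ is minimal.
\end{pro}

\begin{proof}
By the zero-one law, the position of the $h$-process tends a.s.\ to $+\infty$, or a.s.\ to
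$-\infty$, or it a.s.\ visits some fixed finite interval infinitely often. In the first
two cases the process converges, since it has finite range, and the limit is a.s.\
constant.

In the third case, $h$ depends only on the position by Lemma \ref{translate}. Then
$h(t\,\cdot)\le Ch$, so minimality gives $h=e^{\theta\hor}$ with $\varphi(\theta)=1$. The
position of the $h$-process is a recurrent random walk with mean $\varphi'(\theta)$. Hence
$\varphi'(\theta)=0$, and therefore $\theta=0$.

If $P$ is centred, then $\hor(X_n)$ is recurrent. By \eqref{mixture}, $\nu^{\mathbf 1}$ is
concentrated on minimal functions of the third kind, so $\mathbf 1$ is minimal.
\end{proof}

\begin{imp}\label{powers}{\bf Enlarging the support.}
We may replace $P$ by $P'=(P+\dots+P^n)/n$. Indeed, if $h$ is minimal for $P'$, then $Ph$
is $P'$-harmonic and $Ph\le nh$. So $Ph=\lambda h$, and $P'h=h$ forces $\lambda=1$. Thus
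$P$ and $P'$ have the same positive harmonic functions. The $h$-process of $P'$ is that of
$P$ observed at random times with bounded gaps, so it has the same limit. Being centred
and projecting to the trees are also preserved.

From now on we therefore assume that $P(o,go)>0$ for $g=t^{\pm1}$ and for all
$g\in\Lambda$ with support in $\{0\}$.
\end{imp}

\section{Minimal harmonic functions}\label{principal}

\begin{imp}{\bf Letters and paths.}
Choose a finite alphabet whose letters $\sigma$ have weights $w(\sigma)>0$ and represent
elements of $\Ga$, such that $P(o,y)=\sum_{\sigma:\,\sigma o=y}w(\sigma)$. By
(\ref{powers}), we can arrange that it contains letters $t$ and $t^{-1}$ and, for each
\emph{label} $f\in F$, two letters representing the element of $\Lambda$ that is $f$ at
$0$ and trivial elsewhere. One of these two is called a \emph{switch} and the other a
\emph{mark}. All switches and marks have the same weight. (Setting aside a uniform part of
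the step law is in the spirit of {\sc Nummelin}'s splitting \cite{Nu}.) If the $\sigma_n$
are independent with law $w$, then $g\sigma_1\cdots\sigma_no$ is the walk started at $go$.

From now on, $c$, $C$ and the constants implicit in $\asymp$ are positive and depend only
on $q$ and the weighted alphabet, unless a subscript says otherwise.

A \emph{path} $\gamma$ is an initial position $i$ together with a word
$\sigma_1\cdots\sigma_n$. Its weight is $w(\gamma)=\prod w(\sigma_j)$, and the weight of a
set of paths is the sum of their weights. Write
$t^i\sigma_1\cdots\sigma_n=(\phi_\gamma,i')$, so that $i'$ is the final position. A
\emph{step} is a letter $(\phi,m)$ together with the position $k$ at which it is applied.
It \emph{touches} the sites of the smallest interval that contains $k$, $k+m$ and
$k+\supp\phi$. Let $R$ bound the diameters of these intervals. A path \emph{marks} the site
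$k$ if it applies a mark at position $k$, and it marks a set if it marks each of its
sites. Let $T_p$ be the first time at which the position is at least $p$.

An \emph{arrival at $l$} is a path whose last step is $t$, from $l-1$ to $l$, and whose
other steps do not touch $[l,\infty)$. A \emph{departure from $k$} starts at $k$ with a
switch followed by $t$, and does not touch $(-\infty,k]$ afterwards. A \emph{bridge from
$k$ to $l$} is both. A site $k$ is a \emph{pivot} of a path if the path is an arrival at $k$
followed by a departure from $k$. Note that \emph{a pivot is never marked}.
\end{imp}

\begin{imp}\label{average}{\bf Targets.}
Fix a \emph{target} $\zeta\in\bd^+$. A path from $g=(\phi,i)\in\Ga$ is a path with initial
position $i$. It is \emph{correct at $j$} if $\phi(j)\phi_\gamma(j)$ maps $0\in\Z_q$ to
$\zeta(j)$. For departures we take $\phi\equiv e$. We say that $g$ \emph{lies left of} $k$
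if $i<k$ and $\supp\phi\subset(-\infty,k)$. Define
\begin{align*}
Z_g^\zeta(l)&=q^{l}\,w\bigl(\text{arrivals at $l$ from $g$, correct on }(-\infty,l)\bigr),\\
U^\zeta(k,l)&=q^{l-k}\,w\bigl(\text{bridges from $k$ to $l$, correct on }[k,l)\bigr),
\qquad U^\zeta(l,l)=1,\\
a(n)&=w\bigl(\text{bridges from $0$ to $n$ that mark }(0,n)\bigr).
\end{align*}
We often omit $\zeta$. If $g$ lies left of $k$ and $k<l$, the paths with pivot $k$
contribute exactly $Z_g(k)U(k,l)$ to $Z_g(l)$. The analogous statement holds for $U$.

When the label of one mark or switch at $j$ runs through $F$, so does $\phi_\gamma(j)$, and
no other lamp changes. So, in a set of paths defined without reference to these labels,
\emph{requiring correctness at a marked site divides the weight by exactly $q$}. The same
is true at the initial site of a departure. In particular, the bridges that mark $(k,l)$
contribute exactly $a(l-k)$ to $U(k,l)$, whatever the target. Thus
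$a(l-k)\le U(k,l)\le q^{l-k}$.
\end{imp}

The following is proved in Sections \ref{drift} and \ref{centred}. It is essential that $c$
and $C$ do not depend on $g$, $g'$ or $\xi$.

\begin{thm}\label{compare}
For all $g,g'\in\Ga$ and $\xi\in\bd^+$ there is $M$ with the following properties.

{\rm(a)} For all $\zeta,\zeta'\in[\xi]_M$ and $N,N'>M$,
$$
Z_g^\zeta(N)\,Z_{g'}^{\zeta'}(N')\le C\,Z_g^{\zeta'}(N')\,Z_{g'}^{\zeta}(N).
$$

{\rm(b)} $Z_g^\xi(N+1)\le CZ_g^\xi(N)$ for $N>M$.

{\rm(c)} For each $m\ge M$ there is $p_0$ such that for $N>p\ge p_0$, the paths that do not
touch $(-\infty,m]$ after time $T_p$ contribute at least $c\,Z_g^\xi(N)$ to $Z_g^\xi(N)$.
\end{thm}

We also need to know that correct paths seldom go far to the left.

\begin{lem}\label{wall}
There is $\vartheta<1$ with the following property. Let $g$ lie left of $1$, and let
$\mathcal E$ be a set of paths from $g$ that end at positive positions. Suppose that
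$\mathcal E$ is stable under inserting and deleting marks at sites $\le0$. Let
$\mathcal E_d$ consist of its paths whose leftmost touched site is $-d$. Then
$$
w\bigl(\gamma\in\mathcal E:\gamma\text{ is correct on }(-\infty,0]\bigr)
\le C\sum_{d\ge0}\vartheta^d\,w(\mathcal E_d).
$$
\end{lem}

\begin{proof}
Fix the path that remains when all marks at sites $\le0$ are deleted. Under the normalized
weights, the deleted strings of marks are independent, and each is non-empty with the same
probability $\varepsilon>0$. By (\ref{average}), each visited site $\le0$ is correct with
probability at most $1-\varepsilon+\varepsilon/q$, independently of the others. A path in
$\mathcal E_d$ visits at least $d/R-1$ such sites.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{split}]
By reflection, it is enough to consider $\xi\in\bd^+$.

\emph{Step 1: a candidate.} Let $H_N(x)$ be the probability, starting at $x$, that
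$T_N<\infty$ and the lamps of $X_{T_N}$ agree with $\xi$ on $(-\infty,N)$. If $g$ lies left
of $N$, then
$$
Z_g^\xi(N)\le q^NH_N(go)\le CZ_g^\xi(N+R).
$$
For the second inequality, continue a path stopped at $T_N$ by a word of bounded length
that corrects the lamps in $[N,N+R)$ and arrives at $N+R$. By Theorem \ref{compare}(b),
\begin{equation}\label{HZ}
q^NH_N(go)\asymp Z_g^\xi(N)\quad\text{for all large }N.
\end{equation}
The function $H_N$ is harmonic on $\{\hor<N\}$. Hence a subsequence of $H_N/H_N(o)$
converges to a normalized positive harmonic function $h_\xi$.

\emph{Step 2: for each $x$ there is $M$ such that}
\begin{equation}\label{BHP}
h(x)\asymp h_\xi(x)\quad\text{for every normalized $h$ carried by }[\xi]_M .
\end{equation}
Write $x=go$, and take $M$ from Theorem \ref{compare} with $g'$ the identity $e$. We claim
that for large $N$,
\begin{equation}\label{sweep}
h(go)\asymp q^{-N}\sum_\zeta Z_g^\zeta(N)\,h(\zeta,N),
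\end{equation}
where $\zeta$ runs over the elements of $[\xi]_M$ that vanish on $[N,\infty)$.

No arrival at $N$ is a proper initial piece of another, so the right hand side is at most
$h(go)$. For the converse, realize the $h$-process on words, by giving the initial piece
$\gamma$ the probability $w(\gamma)h(g\gamma o)/h(go)$. Stop just before the first step that
touches $[N,\infty)$. For large $N$, the stopped path is correct on $(-\infty,M]$ with
probability at least $1/2$. Append at most $R$ letters $t$ to make it an arrival at $N$.
This map is at most $R$-to-one, and it changes the weight and the final value of $h$ by
bounded factors. This proves \eqref{sweep}.

The same holds with $e$ in place of $g$. By Theorem \ref{compare}(a), all the ratios
$Z_g^\zeta(N)/Z_e^\zeta(N)$ are comparable with $Z_g^\xi(N)/Z_e^\xi(N)$. Now \eqref{HZ}
gives \eqref{BHP}.

\emph{Step 3: some minimal function is carried by $\xi$.} Let $B_{m,p}$ be the event that
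$T_p<\infty$ and the lamps of $X_{T_p}$ agree with $\xi$ on $(-\infty,m]$. Take $m$, then $p$,
then $N$ large. Theorem \ref{compare}(c), \eqref{HZ} and the Markov property give
$$
\mathsf E_o[H_N(X_{T_p});B_{m,p}]\ge c\,H_N(o).
$$
On $B_{m,p}$ the variable $X_{T_p}$ takes finitely many values. So we may pass to the limit
and obtain $\Pr_o^{h_\xi}[B_{m,p}]\ge c$.

Let $h'$ be minimal. Then $\Pr_o^{h'}[B_{m,p}]\to0$ as $p\to\infty$, unless $h'$ is carried
by a point of $[\xi]_m$. This is clear if $h'$ is carried by another boundary point. The
remaining case in Proposition \ref{trichotomy} is $h'=\mathbf 1$ with $P$ centred. There,
Lemma \ref{wall} and the gambler's ruin estimate, recalled in (\ref{ruin}), bound the
probability by $C\sum_d\vartheta^d(d+1)/p$.

By \eqref{mixture}, the minimal functions carried by $[\xi]_m$ therefore have
$\nu^{h_\xi}$-measure at least $c$. Letting $m\to\infty$, we find a minimal function
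$K(\cdot,\xi)$ carried by $\xi$.

\emph{Step 4: conclusion.} By \eqref{BHP}, $h_\xi\le CK(\cdot,\xi)$ everywhere, so
$h_\xi=K(\cdot,\xi)$ by minimality. Let $h$ be normalized and carried by $\xi$, or let $h$
be a limit of functions $K(\cdot,\xi_j)$ with $\xi_j\to\xi$. In both cases \eqref{BHP} gives
$h\le CK(\cdot,\xi)$, so $h=K(\cdot,\xi)$. This proves (a) and the continuity in (c).
Proposition \ref{trichotomy} gives (b).

The map in (c) is injective. Suppose that $\xi_j$ leaves every compact subset of $\bd^+$,
that is, $\min\supp\xi_j\to-\infty$. For fixed $x$ and large $j$, the
$K(\cdot,\xi_j)$-process from $x$ has to change a lamp far to the left and then go to
$+\infty$, so it visits $\{|\hor|\le R\}$. By Lemma \ref{translate}, any minimal limit of
the $K(\cdot,\xi_j)$ is $\Lambda$-invariant. It is not carried by a boundary point, because
$\Lambda$ fixes none. Hence the inverse map is continuous.

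The representation in Corollary \ref{split} follows. If $P$ projects to the first tree, then
$H_N(x)$ depends only on $x_1$, and so does $K(x,\xi)=h_\xi(x)$.
\end{proof}

\section{Walks with drift}\label{drift}

When $P$ is not centred, an inequality of the type introduced by {\sc Ancona} \cite{An}
holds. We prove it by a Peierls argument.

\begin{lem}\label{ancona}
Suppose that $P$ is not centred. If $g$ lies left of $k$ and $N\ge k+2$, then
$Z_g(N)\le C\,Z_g(k)\,U(k,N)$ for every target.
\end{lem}

\begin{proof}
Choose $\theta$ with $\rho=\varphi(\theta)<1$, and multiply the weight of each letter
$(\phi,m)$ by $e^{\theta m}$. Both sides change by the same factor, and the letters now have
total weight $\rho$. We omit the last step of the arrivals, so that they end at $N-1$.

Let $J$ be a large integer; the constants below do not depend on it. Given a correct path,
call a site \emph{thin} if at most $J$ steps touch it. Let $i<k<j$ be the thin sites
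closest to $k$ on either side, so that $j\le N$. The at most $2J$ steps that touch $i$ or $j$
are the \emph{border steps}. They separate at most $2J+1$ \emph{runs} of other steps. Each
run lies left of $i$, between $i$ and $j$, or right of $j$. Fix $i$, $j$, the ordered list
of border steps, and the places in this list where runs occur. These data determine the end
points of all runs. For given $i,j$ there are at most $C^J$ choices.

The middle runs contain at least $n_0=J(j-i-2)/(R+1)-2J$ steps in all. So their total weight
is at most $\rho^{n_0/2}(1-\sqrt\rho)^{-2J-1}$.

From the other runs we build a new path from $g$. Perform the left runs in their order.
Then sweep from $i-R$ to $\min\{j+R,N-1\}$ by steps $t$, with one switch at each site. Then
perform the right runs in their order, and end at $N-1$. Join the pieces by the shortest
words in $t^{\pm1}$ that pass through $i$ (before the sweep) or through $j$ (after it). No
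word is inserted before a left run that began the original path, after a right run that
ended it, or after the sweep if $j=N$.

The lamps outside the sweep end up as before. We choose the labels of the switches so that
the others are correct. The new path is then correct and has $k$ as a pivot. The inserted
words have total length at most $C(J+j-i)$. Up to the labels they are determined by the
fixed data, and they can be located by the steps that touch $i$ or $j$. So the new path
determines the left and right runs. Therefore
$$
Z_g(N)\le Z_g(k)U(k,N)\sum_{i<k<j}C^{J+j-i}\rho^{J(j-i-2)/(2R+2)},
$$
and the sum is finite for $J$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare} when $P$ is not centred]
Let $g$ and $g'$ lie left of $k$, and put $M=k+2$. Then
$Z_g^\zeta(N)\asymp Z_g^\xi(k)U^\zeta(k,N)$, and likewise for $g'$. This gives (a). The
lemma at the site $N-1$ gives $Z_g(N+1)\le CZ_g(N-1)\le CZ_g(N)$, which is (b). The lemma at
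the site $m+1$ gives (c).
\end{proof}

\section{Centred walks}\label{centred}

In this section $P$ is centred. Pivots may now be rare, and we study the unmarked sites
instead. Between two consecutive unmarked sites the target is invisible. It will turn out
that these sites behave like the returns of a planar random walk to the origin, as the
Ray--Knight theorem suggests. The target acts on them like the potential in an
inhomogeneous pinning model, see {\sc Giacomin} \cite{Gi}. This picture is only a guide and
is not used in the proofs.

\begin{imp}\label{ruin}{\bf Gambler's ruin.}
We use the standard estimates for centred walks with bounded steps, compare {\sc Lawler and
Limic} \cite[\S5.1]{LL}, and their mirror images. Let $0<i,j<n$. The paths from $i$, stopped
at $T_n$, that do not touch $(-\infty,0]$ have weight $\asymp i/n$. The paths from $i$ to $j$
that touch only sites of $(0,n)$ have weight
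$$
\asymp\ \min\{i,j\}\,\bigl(n-\max\{i,j\}\bigr)/n .
$$
Replacing ``touch'' by ``visit'' moves the barriers by at most $R$. This affects only the
constants, since $t$ and $t^{-1}$ are letters.
\end{imp}

\begin{imp}\label{ends}{\bf Marking near the ends.}
Just before the last step of an arrival at $l$, we can insert a word that goes back to
$l-j$, marks $[l-j,l)$ and returns. This operation is injective, touches no other site, and
changes the weight by a factor depending only on $j$. So in an upper bound, \emph{all
conditions on a bounded number of final sites may be replaced by the condition that they are
marked}, at the cost of a constant factor. The same applies to the sites following the
start of a departure.
\end{imp}

The first lemma says that a path can be cut in two at an unmarked site.

\begin{lem}\label{cut}
There is an integer $E\ge3$ with the following property. Let $i\le k-E$ and $j\ge k+E$. Let
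$\Phi,\Psi\ge0$ be functions of the ordered list of those steps of a path that touch
$(-\infty,k-E]$ and $[k+E,\infty)$, respectively. Then
$$
\sum_\gamma w(\gamma)\Phi(\gamma)\Psi(\gamma)\le
C\sum_{\gamma_1}w(\gamma_1)\Phi(\gamma_1)\ \sum_{\gamma_2}w(\gamma_2)\Psi(\gamma_2).
$$
Here $\gamma$ runs over the paths from $i$ to $j$ that do not mark $k$. On the right,
$\gamma_1$ runs over the arrivals at $k+E$ that start at $i$, and $\gamma_2$ over the
departures from $k-E$ that end at $j$, both required to mark $(k-E,k+E)$.
\end{lem}

\begin{proof}
Let $D>2R$, $E=D+2R$ and $W=(k-D,k+D)$. Consider paths whose end points lie outside $W$ and
whose other positions lie in $W$. Such a path is a \emph{crossing} if its end points are on
different sides of $W$. It is a \emph{connector} if they are on the same side and it marks
$k$.

The crossings with a given start that do not mark $k$ have weight at most $C_1D^{-2}$. To
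see this, split them at the first and the last visit to $[k,k+R)$. The outer pieces have
weight at most $C/D$ each, by (\ref{ruin}). The middle piece has bounded weight, since from
any point of $[k,k+R)$ the site $k$ is marked within $R$ steps with probability at least $c$.

Suppose that one crossing starts at $i'$, and another ends at $j'$ on the same side of $W$.
Then the connectors from $i'$ to $j'$ have weight at least $c_1/D$. Indeed, make the first
step of the first crossing, continue in $W$ until the first visit to $k$ (weight $\ge c/D$),
and mark $k$. Then go inside $W$ to the position of the last step of the second crossing
(weight $\ge c$), and make that step. The constants $c_1,C_1$ do not depend on $D$. Fix $D$
such that $C_1D^{-2}\le\kappa:=c_1/D\le1$.

A path $\gamma$ contains an odd number $2J+1$ of crossings. Removing them leaves pieces
$\lambda_0,\rho_0,\dots,\lambda_J,\rho_J$, where the $\lambda$'s stay left of $k+D$ and the
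$\rho$'s stay right of $k-D$. The $\lambda$'s determine $\Phi$, and the $\rho$'s determine
$\Psi$. Let $\mathsf L_J$ be the sum of $\Phi\prod_n w(\lambda_n)$ over all tuples
$(\lambda_0,\dots,\lambda_J)$ that occur, and define $\mathsf R_J$ likewise. The left hand
side of our inequality is at most
$$
\sum_J\kappa^{2J}\mathsf L_J\mathsf R_J\le
\sum_J\kappa^J\mathsf L_J\ \sum_J\kappa^J\mathsf R_J .
$$
Join $\lambda_0,\dots,\lambda_J$ by arbitrary connectors. Append the word that walks to
$k-E+1$ and then alternates marks and steps $t$ until it reaches $k+E$. This gives a path
$\gamma_1$ with the same value of $\Phi$. The appended word has bounded length. Once it is
removed, the connectors are recognized as those excursions from $(-\infty,k-D]$ which mark
$k$. Hence $\sum_J\kappa^J\mathsf L_J\le C\sum w(\gamma_1)\Phi(\gamma_1)$.

The $\rho$'s are treated in the same way. This time we put in front a departure from $k-E$
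of bounded length that marks $(k-E,k+E)$, does not touch $k+E$, and ends at the start of
$\rho_0$.
\end{proof}

We will use that, for paths ending at $j$, being an arrival is a condition of type $\Psi$.
Likewise, for paths starting at $i$, being a departure is of type $\Phi$. Put
$$
b(n)=\frac1{n\log^2(n+1)}\qquad(n\ge1),
$$
and let $a_v(n)$ be the weight of the bridges from $0$ to $n$ that mark $(v,n)$.

\begin{lem}\label{free}
We have $a(n)\asymp b(n)$. Moreover, $a_v(n)\le Cb(n)\log(v+2)$ for $0\le v\le n/2$, and
$a_v(n)\le Cb(n)\log^2(v+2)$ for all $v\ge0$.
\end{lem}

\begin{proof}
All bridges from $0$ to $n$ together have weight $\asymp1/n$. Let $\beta(s,n)$ be the weight
of those that mark $(0,s]$. For $s\ge3$ put $s^*=\lceil s\log^3s\rceil$. Let $\pi(s)/s^*$ be
the weight of the departures from $0$, stopped at $T_{s^*}$, that mark $(0,s]$.

Let $n\ge3(s^*+R)$. By (\ref{ruin}), the part of a bridge after $T_{s^*}$ has weight
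$\asymp s^*/n$, and the bridges that return to $(0,s]$ after $T_{s^*}$ have weight at most
$Cs/(s^*n)$. So
\begin{equation}\label{beta}
c\,\pi(s)\le n\,\beta(s,n)\le C\bigl(\pi(s)+\log^{-3}s\bigr).
\end{equation}

We estimate $\pi(s)$ by the last-exit argument of {\sc Dvoretzky and Erd\H os} \cite{DE},
taking $n$ very large. For $1\le k\le s$, consider the bridges that have pivot $k$ and mark
$(k,k+s]$. These sets are disjoint, so $\sum_{k\le s}k^{-1}\beta(s,n-k)\le C/n$. Hence
$\pi(s)\le C/\log s$.

Next, classify all bridges by their last unmarked site $k$ in $[0,2s]$. Using (\ref{ends})
for $k<E$ and Lemma \ref{cut} otherwise, we get
$$
\frac cn\le\beta(s,n)+\sum_{k=E}^{2s}\frac{\beta(2s-k+E,\,n-k+E)}{k}.
$$
By the upper bound just proved, the terms with $k>s$ add up to at most $C/(n\log s)$. The
others add up to at most $Cn^{-1}(\pi(s)+\log^{-3}s)\log s$. Thus $\pi(s)\asymp1/\log s$ for
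large $s$. So far only displacements, touched intervals and marks have played a role.
Reading paths backwards therefore gives the same estimates at the right end of a bridge.

Now let $n$ be large and $s=\lfloor n/\log^4n\rfloor$. Let $\tilde a(n)$ be the weight of the
bridges that mark both $(0,s]$ and $[n-s,n)$. Split them at $T_{s^*}$ and at the last
position $\le n-s^*$. The middle piece has weight $\asymp(s^*)^2/n$. Apart from a set of
weight at most $C/(n\log^3s)$, the required marks are made by the outer pieces. So
$\tilde a(n)\asymp b(n)$, and in particular $a(n)\le Cb(n)$.

If a bridge is counted in $\tilde a(n)$ but not in $a(n)$, then its first unmarked interior
site lies in $(s,n/2]$, or its last one lies in $[n/2,n-s)$. Cutting there, we obtain
$$
\tilde a(n)-a(n)\le\frac{C}{n\log s}\sum_{s<k\le n/2}a(k+E)
\le C\,\frac{\log\log n}{n\log^3n}.
$$
This proves $a(n)\asymp b(n)$.

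For $v\le n/2$ and large $n$, cut at the last unmarked site $k\le v$, again using
(\ref{ends}) if $k<E$. This gives $a_v(n)\le Cb(n)\sum_{k\le v}1/(k+1)$. For $v>n/2$, use
$a_v(n)\le C/n$.
\end{proof}

Next we deal with the starting point. If $g$ lies left of $1$, let $A_g(l)$ be the
contribution to $Z_g^\zeta(l)$ of the paths that mark $(0,l)$. By (\ref{average}), it is $q$
times the weight of the arrivals at $l$ that mark $(0,l)$ and are correct on $(-\infty,0]$.
In particular, it is the same for all $\zeta\in[\xi]_0$.

\begin{lem}\label{start}
Let $g$ lie left of $1$, and let $\xi\in\bd^+$.

{\rm(a)} Let $s\ge1$ and $l>p\ge2s+R$. The paths that touch $(-\infty,s]$ after $T_p$
contribute at most $C\,b(l)\,s\,p^{-1}\log^2p$ to $A_g(l)$. The same bound holds for their
contribution to $a(l)$.

{\rm(b)} There are $\psi>0$ and $n$, depending on $g$ and $\xi$, such that
$A_g(l)\asymp\psi\,b(l)$ for all $l\ge n$.
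\end{lem}

\begin{proof}
(a) We apply Lemma \ref{wall}, so consider paths with leftmost touched site $-d$. Split them
after the last step that touches $(-\infty,s]$. Suppose that the maximal position of the
first part lies in $[v,2v)$, where $v=2^ip$. By (\ref{ruin}), these first parts have weight at
most $C(d+1)(s+d)/v$. After we prefix a word of bounded length, the second part is a bridge
from $s$ to $l$ that marks $[2v,l)$. By Lemma \ref{free}, the second parts have weight at most
$Cb(l)\log^2v$. Now sum over $i$, and over $d$ with the factor $\vartheta^d$. For $a(l)$, only
$d=0$ occurs.

(b) In front of a path with leftmost touched site $-d$, put a bridge from $-d-1$ to its
starting point. These bridges have weight at least $c/(d+1)$. So Lemmas \ref{wall} and
\ref{free} give
$$
A_g(l)\le C\sum_d\vartheta^d(d+1)\,a_{d+1}(l+d+1)\le Cb(l).
$$
Conversely, $A_g(l)\ge c_{g,\xi}\,b(l)$: first correct the lamps left of $0$ by a fixed path,
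and then use bridges from $0$. Choose $g_0$ left of $1$, with position $0$, such that $g_0o$
has the lamps of $\xi$ on $(-\infty,0]$. For $g_0$ no correction is needed, so
$A_{g_0}(l)\asymp b(l)$.

Let $s$ be large, $p=s^*$ and $l\ge4(p+E)$. Let $B_g(l)$ be $q$ times the weight of the
arrivals at $l$ that are correct on $(-\infty,0]$, mark $(0,s]$ and $[p,l)$, and do not touch
$(-\infty,s]$ after $T_p$. Splitting at $T_p$ gives
$$
B_g(l)=\sum_{p\le i<p+R}\chi_g(i)\,W_i(l),
$$
where $\chi_g(i)$ does not depend on $l$, and $W_i(l)$ does not depend on $g$. Prefixing
letters $t^{\pm1}$ shows that $W_i(l)\asymp W_p(l)$. Thus $B_g(l)\asymp\chi_gW_p(l)$, where
$\chi_g=\sum_i\chi_g(i)$.

By (a), the paths counted in $A_g(l)$ but not in $B_g(l)$ contribute at most $Cb(l)/\log s$.
A path counted in $B_g(l)$ but not in $A_g(l)$ has a first unmarked site $k\in(s,p)$. By
Lemmas \ref{cut} and \ref{free}, these paths contribute at most
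$$
C\sum_{s<k<p}A_g(k+E)\,a_{p+E}(l-k+E)\le C\,\frac{\log\log s}{\log s}\,b(l).
$$
Fix $s$ so large that $|A_g(l)-B_g(l)|\le A_g(l)/2$ for all these $l$, and likewise for $g_0$.
Then $A_g(l)\asymp(\chi_g/\chi_{g_0})A_{g_0}(l)$, so we can take $\psi=\chi_g/\chi_{g_0}$.
\end{proof}

The following lemma removes the shifts by $E$ that cutting introduces.

\begin{lem}\label{harnack}
{\rm(a)} $U(k,N)\asymp U(k+1,N)$ for all $k<N$ and all targets.

{\rm(b)} If $g$ lies left of $-E$, there is $n=n(g,\xi)$ such that
$Z_g^\zeta(k+1)\asymp Z_g^\zeta(k)$ for all $k\ge n$ and $\zeta\in[\xi]_0$.
\end{lem}

\begin{proof}
(b) Clearly $Z_g(k+1)\ge a(1)Z_g(k)$. For the converse, by (\ref{ends}) it is enough to
consider arrivals at $k+1$ that mark $[k-E,k]$. Cut them at their last unmarked site $j$ in
$[1,k]$, if there is one. With Lemmas \ref{free} and \ref{start}(b),
\begin{align*}
Z_g(k+1)&\le CA_g(k+1)+C\sum_{1\le j<k-E}Z_g(j+E)\,a(k+1-j+E)\\
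&\le C\Bigl(A_g(k)+\sum_{0<j<k}Z_g(j)\,a(k-j)\Bigr).
\end{align*}
The terms in the bracket are the contributions to $Z_g(k)$ of disjoint sets of paths. Indeed,
in the term with index $j$, the pivot $j$ is the last unmarked site before $k$.

(a) Clearly $U(k,N)\ge a(1)U(k+1,N)$. If $N-k\le4E$, both sides are $\asymp1$. Otherwise, by
(\ref{ends}) we may assume that $(k,k+E+2]$ and $[N-E,N)$ are marked. Cut at the first unmarked
site in $(k,N)$, if there is one. As before, this gives
$$
U(k,N)\le C\sum_{k+1<j\le N}a(j-k-1)\,U(j,N)\le C\,U(k+1,N).\qedhere
$$
\end{proof}

\begin{imp}{\bf Gaps.}
Theorem \ref{compare} is not affected when $g$, $g'$ and $\xi$ are translated by a common
power of $t$. Translating far to the left, we may assume that $g$ lies left of $-E$ and that
the estimate of Lemma \ref{harnack}(b) holds \emph{for all $k\ge1$}. After this translation,
choose $\psi$ and $n\ge2E$ by Lemma \ref{start}(b). For $\zeta\in[\xi]_0$ and $N>n$, put
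$$
z(0)=\psi,\qquad z(k)=Z_g^\zeta(k)\quad(k\ge1),\qquad u(l)=U^\zeta(l,N)\quad(l\le N),
$$
and extend $z$ and $u$ by zero.

Let $n\le m<N$. The \emph{gap at $m$} of an arrival at $N$ is the pair $(k,l)$, where $l\le N$
is the first unmarked site after $m$, and $k$ is the last unmarked site in $[1,m]$. If there
is no such site, $k=0$. The path is \emph{clean at $m$} if $k$ is a pivot or $0$, and $l$ is a
pivot or $N$.
\end{imp}

\begin{pro}\label{gap}
The paths with gap $(k,l)$ at $m$ contribute at most $C\,z(k)\,b(l-k)\,u(l)$ to $Z_g^\zeta(N)$.
The clean ones among them contribute at least $c\,z(k)\,b(l-k)\,u(l)$.
\end{pro}

\begin{proof}
The clean paths contribute exactly $z(k)a(l-k)u(l)$ if $k\ge1$, and $A_g(l)u(l)$ if $k=0$. This
gives the lower bound.

For the upper bound, cut at $l$ if $l\le N-E$, and use $u(l-E)\le Cu(l)$. If $l>N-E$, use
(\ref{ends}) and $u(l)\asymp1$ instead. In both cases we get a bound $C\,Y\,u(l)$. Here $Y$ is
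the contribution to $Z_g(l')$, $l'=\min\{l+E,N\}$, of the paths that mark $(l-E,l')$ and satisfy
the original conditions on $(-\infty,l-E]$.

If $k>l-E$, then $Y\le Z_g(l')\le Cz(k)$ and $b(l-k)\ge c$. If $k=0$, then
$Y=A_g(l')\le C\psi b(l)$. Otherwise, a second cut at $k$ gives
$Y\le CZ_g(k+E)\,a(l'-k+E)\le Cz(k)b(l-k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare} when $P$ is centred]
Translate so that Proposition \ref{gap} applies to both $g_1=g$ and $g_2=g'$, with the same $n$,
and put $M=3n$. Part (b) is Lemma \ref{harnack}(b).

(c) The paths that are clean at $m$ contribute at least $cZ_g(N)$. If such a path has $l\le p$,
it does not touch $(-\infty,m]$ after $T_p$. If $l>p$, apply Lemma \ref{start}(a) to the fully
marked piece ending at $l$. For large $p$, it shows that the clean paths which touch
$(-\infty,m]$ after $T_p$ contribute at most $C_{g,\xi}\,m\,p^{-1}(\log^2p)\,Z_g(N)$ in all. This
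proves (c).

(a) Number the pairs $(\zeta,N)$ and $(\zeta',N')$ by $j=1,2$. Let $Z_{ij}$ be the value of $Z$
for the start $g_i$ and the pair $j$, and write $z_i$ and $u_j$ accordingly. On $[0,M]$, the
function $z_i$ does not depend on $j$. We have to show that $Z_{11}Z_{22}\le CZ_{12}Z_{21}$. By
Proposition \ref{gap},
\begin{equation}\label{flux}
Z_{ij}\asymp\sum_{k\le m<l}z_i(k)\,b(l-k)\,u_j(l)\qquad\text{for every }m\in[n,3n].
\end{equation}
Draw two independent paths according to their contributions to $Z_{11}$ and $Z_{22}$. Let $S_1$
and $S_2$ be their first unmarked sites after $n$.

\smallskip
\emph{Case 1: one of the events $[S_i>3n]$ has probability at least $1/2$.} By symmetry, let
$i=2$. Then Proposition \ref{gap} gives
$$
Z_{22}\le C\sum_{k\le n}z_2(k)\sum_{l>3n}b(l)u_2(l).
$$
Put $\mathsf Z=\sum_{k\le2n}z_1(k)$ and $\mathsf U=\sum_{l>n}b(l)u_1(l)$. Apply \eqref{flux} to
$Z_{12}$ with $m=2n$, and to $Z_{21}$ with $m=n$. Since $b$ decreases, we get
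$Z_{12}Z_{21}\ge c\,\mathsf Z\mathsf U\,Z_{22}$. It remains to prove that
$Z_{11}\le C\,\mathsf Z\mathsf U$.

Apply the weak type $(1,1)$ inequality for the Hardy--Littlewood maximal function on $\Z$ to
$z_1\mathbf 1_{[0,2n]}$ and $u_1\mathbf 1_{(n,3n]}$. It yields $m\in[n,2n]$ such that for all
$j\ge1$,
$$
\sum_{m-j\le k\le m}z_1(k)\le C\,\frac jn\,\mathsf Z,\qquad
\sum_{m<l\le\min\{m+j,3n\}}u_1(l)\le C\,\frac jn\,\frac{\mathsf U}{b(n)} .
$$
Use \eqref{flux} for $Z_{11}$ with this $m$. The terms with $l>3n$ have $b(l-k)\le Cb(l)$, so
they add up to at most $C\,\mathsf Z\mathsf U$. Group the others by the dyadic size of $l-k$.
They add up to at most
$$
C\,\mathsf Z\mathsf U\sum_{2^i\le6n}\frac{4^i\,b(2^i)}{n^2\,b(n)}\le C\,\mathsf Z\mathsf U,
$$
because $j^2b(j)=j/\log^2(j+1)$.

\smallskip
\emph{Case 2: both events $[S_i\le3n]$ have probability at least $1/2$.} By symmetry, assume
that $S_1\le S_2\le3n$ with probability at least $1/8$. On this event, write $m=S_2$. The
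second path has a gap $(k',m)$ at $n$, and the first has a gap $(k,l)$ at $m$ with $k>n$. By
independence and Proposition \ref{gap},
\begin{equation}\label{cross}
Z_{11}Z_{22}\le C\sum_{\substack{k'\le n<k\le m<l\\ m\le3n}}
z_2(k')\,b(m-k')\,u_2(m)\cdot z_1(k)\,b(l-k)\,u_1(l).
\end{equation}
We shall exchange the right ends of the two gaps. To avoid overcounting, we use the set
$$
L=\bigl\{k\in(n,3n]:u_2(k)/Z_{12}\ge\lambda\,u_1(k)/Z_{11}\bigr\},
$$
where $\lambda$ is a large constant. Let $z^*(k)$ be the contribution to $z_1(k)$ of the paths
with no pivot in $L\cap(n,k)$. Decomposing at the first pivot in $L$, we get
\begin{equation}\label{first}
\sum_{k\in L}z^*(k)u_2(k)\le Z_{12},\qquad\text{and hence}\qquad
\sum_{k\in L}z^*(k)u_1(k)\le Z_{11}/\lambda .
\end{equation}
The last sum is the contribution to $Z_{11}$ of the paths that have a pivot in $L$. On $(n,3n]$,
write $z_1=z^\circ+z^\bullet$, where $z^\circ=z^*$ off $L$ and $z^\circ=0$ on $L$. We split the
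sum \eqref{cross} into three parts.

(i) \emph{The terms with $m\notin L$.} By \eqref{flux}, the sum over $k,l$ is at most $CZ_{11}$.
Also $u_2(m)\le\lambda u_1(m)Z_{12}/Z_{11}$. Summing over $k',m$ with \eqref{flux}, we get at
most $C\lambda Z_{12}Z_{21}$.

(ii) \emph{The terms with $m\in L$ and $z^\bullet$ in place of $z_1$.} For fixed $m$, the sum
$\sum_{n<k\le m<l}z^\bullet(k)a(l-k)u_1(l)$ is the contribution to $Z_{11}$ of a set of clean
paths, each of which has a pivot in $L$. So it is at most $Z_{11}/\lambda$. Summing over $k',m$,
we get at most $C\lambda^{-1}Z_{11}Z_{22}$.

(iii) \emph{The terms with $m\in L$ and $z^\circ$ in place of $z_1$.} Here $k\notin L$, so
$k'<k<m<l$. The larger of $m-k'$ and $l-k$ is at least $(l-k')/2$, and the smaller is at least
$m-k$. Therefore
$$
b(m-k')\,b(l-k)\le C\,b(l-k')\,b(m-k).
$$
After this exchange, the sum over $k',l$ is at most $CZ_{21}$. A fully marked bridge has no
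pivot, so $\sum_{n<k<m}z^\circ(k)a(m-k)\le z^*(m)$. By \eqref{first}, the sum over $k,m$ is then
at most $CZ_{12}$.

Altogether,
$$
Z_{11}Z_{22}\le C(\lambda+1)\,Z_{12}Z_{21}+C\lambda^{-1}Z_{11}Z_{22},
$$
with $C$ independent of $\lambda$. Taking $\lambda=2C$ completes the proof.
\end{proof}

\section{Final observations}\label{final}

\begin{imp}{\bf Eigenfunctions.}
Let $\lambda\ge\min\varphi$, and choose $\theta$ with $\varphi(\theta)=\lambda$. The matrix
$\lambda^{-1}P(x,y)e^{\theta(\hor(y)-\hor(x))}$ defines a lamplighter walk, which is centred
exactly when $\lambda=\min\varphi$. So Theorem \ref{main} also describes all positive solutions
of $Ph=\lambda h$.
\end{imp}

\begin{imp}{\bf Walk or switch.}
Let $\de_j\in\Z_2\wr\Z$ flip the lamp at $j$, and let the step law be uniform on
$\{t,t^{-1},\de_0\}$. For this walk, \emph{a harmonic function $f$ that depends only on $x_1$
depends only on the position}. Indeed, suppose that $j\ge0$ and that, for all $k$, the value
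$f(\eta,k)$ depends only on $k$ and $\eta|_{(-\infty,k-j]}$. The identity
$$
f(\eta,k+1)=3f(\eta,k)-f(\eta,k-1)-f(\eta+\de_k,k)
$$
shows that the same is true with $j+1$ in place of $j$. The argument for $x_2$ is the mirror
image. Hence no $K(\cdot,\xi)$ is a sum of harmonic functions of $x_1$ and of $x_2$. So the
decomposition over the two trees fails here, although Theorem \ref{main} applies.
\end{imp}

For simple random walk on $\DL(2,2)$, the Martin compactification is the closure
$\widehat\DL$ of $\DL$ in the product of the end compactifications of the two trees \cite{BW1}.
In view of Theorem \ref{main}, one might expect the same for every symmetric generating set.

\begin{pro}
The Martin compactification of the walk or switch model is not $\widehat\DL$.
\end{pro}

\begin{proof}
Let $G$ be the Green kernel, which is symmetric. Along a subsequence of $j\to+\infty$, the limit
$\Theta(x,y)=\lim G(x,\de_jy)/G(o,\de_j)$ exists for all $x,y$. It is positive and harmonic in
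$y$, and $\Theta(\de_ix,\de_iy)=\Theta(x,y)$. In $\widehat\DL$, the sequence $\de_jy$ tends to
$(y_1,\omega_2)$, where $\omega_2$ is the distinguished end of the second tree.

Suppose that $\widehat\DL$ is the Martin compactification. Then $\Theta(\cdot,y)/\Theta(o,y)$ is
the Martin kernel of $(y_1,\omega_2)$. For $i>\hor(y)$, it follows that
$\Theta(\cdot,\de_iy)=\kappa\,\Theta(\cdot,y)$ for some $\kappa>0$. So
$\Theta(x,y)=\kappa\,\Theta(\de_ix,y)=\kappa^2\Theta(x,y)$, and $\kappa=1$. Thus $\Theta(x,y)$
depends on $y$ only through $y_1$, and hence only through $\hor(y)$. Distinct boundary points
$(y_1,\omega_2)$ then have the same Martin kernel, a contradiction.
\end{proof}

One might also hope that Theorem \ref{main} needs only invariance under \emph{some} transitive
group. This is false as well. We use one of the cross-wired lamplighter groups of
{\sc Cornulier, Fisher and Kashyap} \cite{CFK}.

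\begin{pro}
On $\DL(16,16)$ there is an irreducible walk of finite range, invariant under a simply
transitive group of automorphisms that does not interchange the trees, for which the
conclusion of Theorem \ref{main} fails.
\end{pro}

\begin{proof}
Let $H$ be the group of triples over $\FF_2[s,s^{-1}]$ with
$$
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+yx').
$$
Let $\Ga'=H\rtimes\langle t\rangle$, where $t$ acts by $(x,y,z)\mapsto(sx,sy,s^2z)$. Let $L$ and
$L'$ consist of the triples over $\FF_2[s]$ and over $s^{-1}\FF_2[s^{-1}]$. Then $H=LL'$,
$L\cap L'=\{e\}$ and $[L:tLt^{-1}]=[L':t^{-1}L't]=16$. The coset spaces $\Ga'/L$ and $\Ga'/L'$ are
trees, and $\Ga'$ acts simply transitively on their horocyclic product $\DL(16,16)$. The
boundary $\bd^+$ consists of the triples over $\FF_2((s))$. Its cylinders are the sets $gO$,
$g\in\Ga'$, where $O$ consists of the triples over $\FF_2[[s]]$.

Let $\ell=2^{26}$. Give the generators $t$, $t^{-1}$, $(1,0,0)$, $(0,1,0)$ the probabilities
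$\frac12$, $\frac12-2\ell^{-2}$, $\ell^{-2}$, $\ell^{-2}$. The drift is positive, so the walk
converges to $\bd^+$. Let $\nu$ be the law of its limit; irreducibility gives $\nu(O)>0$.

Suppose that Theorem \ref{main} holds for this walk. Then \eqref{mixture} for $h=\mathbf 1$ shows
that $g\nu$ has the continuous positive density $K(g,\cdot)$ with respect to $\nu$. Let
$u=\sigma_1\cdots\sigma_N$, with the $\sigma_i$ in a fixed finite subset of $Lt$. By the chain
rule, the measure $B\mapsto\nu(uB)$ has the density
$\prod_iK(\sigma_i^{-1},\sigma_{i+1}\cdots\sigma_N\xi)$. The set $\sigma_{i+1}\cdots\sigma_NO$ is a
cylinder of depth $N-i$ in $O$. By uniform continuity, the density varies on $O$ by a factor
$e^{o(N)}$, uniformly in $u$. Hence
\begin{equation}\label{gibbs}
\nu(uvO)\le e^{o(N)}\,\nu(uO)\,\nu(vO)\qquad\text{whenever }vO\subset O .
\end{equation}

Let $N=n\ell$. Divide $[N,2N)$ into $n$ blocks of length $\ell$, choose one point $j$ in each
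block, and let $Y=\sum s^j$. Put $u=(1,0,Y)t^N$ and $v=(0,s^{-N}Y,0)t^N$. As $\deg Y<2N$, these
are of the form required in \eqref{gibbs}. For the $\ell^n$ choices of $Y$, the sets $uO$ are
disjoint, and so are the sets $vO$. So for some $Y$, both have measure at most $2\ell^{-n}$.

On the other hand, $uv=(0,Y,0)(1,0,0)t^{2N}$. The walk can reach this element by applying
$(0,1,0)$ at the $n$ chosen points, returning to $0$, applying $(1,0,0)$, and going to $2N$. The
words in $t^{\pm1}$ with displacement $k$ have total weight at least
$\frac\ell2(1-\frac2\ell)^{|k|}$, by the formula for the Green function of a killed nearest
neighbour walk. Our route consists of $n+2$ such stretches, of total length at most $6N$. Since
$(1-\frac2\ell)^\ell\ge\frac1{16}$, we get $G(e,uv)\ge\frac14(2^{25}\ell)^{-n}$. Finally,
$\nu(uvO)\ge\nu(O)\,G(e,uv)/G(e,e)$. So \eqref{gibbs} gives
$(2^{25}\ell)^{-n}\le e^{o(n)}\ell^{-2n}$, which is false for large $n$.
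\end{proof}

\begin{imp}
We have not determined the non-minimal part of the Martin boundary of a general lamplighter
walk, nor the minimal boundary in the last example. In that example, lamp changes made far
apart do not commute. This is what prevents the rearrangement of paths in Lemmas \ref{ancona}
and \ref{cut}.
\end{imp}

\end{document}
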